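# Order-Optimal Support Recovery of Jointly Sparse Gaussian Sources by Sparse Bayesian Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many measurement vectors sparse Bayesian learning needs to identify the common support of jointly sparse Gaussian sources observed through one $m\times n$ Gaussian matrix. The support size $K$ and the source variances are unknown. When $m^2\ge C(K+m)\log n$, the constrained estimator of Khanna and Murthy recovers the support exactly from any $L\ge C(1+K/m)^2\log n$ vectors. Their bound on $L$ grew at least linearly in $n$. No decoder succeeds with a smaller order of $L$, and for $K\le n^{1-\varepsilon}$ this rate cannot be attained with a smaller order of $m$. We also treat the unconstrained, nonconvex M-SBL problem. For $Cm\log^2n\le K\le m^2/(C\log^2n)$ and $L\ge C\max\{(K/m)^2\log n,\ m\log^2n\}$, every stationary point is a global maximizer, and thresholding it gives the true support.

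**Index Terms.** Joint sparsity, support recovery, sparse Bayesian learning, activity detection, sample complexity.

## I. Introduction

In array processing and massive random access, a receiver collects several snapshots of a few active sources and must decide which sources are active. This is the multiple measurement vector (MMV) model
$$Y=AX+W,\tag{1}$$
where $A\in\mathbb R^{m\times n}$ is known, $X\in\mathbb R^{n\times L}$ has $K$ nonzero rows, and $W$ is noise. If the sources are uncorrelated, their support can be identified even when $K\gg m$. A standard method is multiple sparse Bayesian learning (M-SBL) [2], which fits the source variances by maximum likelihood. This paper asks how large $L$ must be for that fit to reveal the support.

### A. Earlier bounds on the number of MMVs

Tang and Nehorai [3] and Koochakzadeh, Qiao and Pal [4] treated the problem as a hypothesis test in which $K$ and the variances are known. Ramesh, Murthy and Tyagi [5] found the rate $(K/m)^2\log(K(n-K))$ for $(\log K)^2\le m<K/2$. Their model has an independent sensing matrix for each column of $X$, whereas (1) has only one. Gao et al. [6] derived scaling laws for the related unsourced random access channel.

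### B. Correlation-aware recovery and M-SBL

Pal and Vaidyanathan [7] showed that second moments can identify supports of size of order $m^2$. The work closest to ours is that of Khanna and Murthy [1] and of Fengler, Haghighatshoar, Jung and Caire [8].

Khanna and Murthy analyzed cM-SBL, in which each fitted variance is either zero or lies in a given interval. For Gaussian $A$ with $m=\Theta(\sqrt K\log n)$, their main theorem requires $L$ of order
$$\frac{n\log n}{\sqrt K}+n\sqrt K\log K+n\sqrt K\log\log n .$$
They asked for necessary conditions on $L$, and for conditions under which all stationary points of M-SBL give the correct support.

Fengler et al. considered a combinatorial likelihood search with known $K$ and known variances, for complex spherical columns. It succeeds when $m^2$ is of order $K\log^2(en/K)$ and $L$ is of order $(1+K/m)^2\log^2(en/K)\log n$. They also analyzed nonnegative least squares, and conjectured that coordinate descent on the unconstrained likelihood obeys the same scaling law.

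For the global maximizer of the unconstrained likelihood, Chen et al. [9] proved consistency as $L\to\infty$. Zarucha, Jung and Caire [10] gave a finite-$L$ guarantee in terms of a robustness constant of $A$. Xiao and Slock [11] studied selected stationary branches for $L=1$ under regularity assumptions.

### C. Contributions

1. For Gaussian $A$, cM-SBL succeeds for every $L\ge C(1+K/m)^2\log n$, provided $m^2\ge C(K+m)\log n$ (Theorem 1). This replaces the linear dependence on $n$ in [1] by a logarithmic one. It also removes the factor $\log^2(en/K)$ from the bound on $L$ in [8], without using $K$ or the variances.
2. For $K$ between $m\log^2n$ and $m^2/\log^2n$, up to constants, all stationary points of unconstrained M-SBL recover the support after thresholding (Theorem 2). The number of MMVs has optimal order when $K\ge m^{3/2}\sqrt{\log n}$.
3. We prove converse bounds on both $L$ and $m$ (Theorem 3).

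The main difficulty is that fitting $K$ unknown variances raises the log-likelihood by an amount of order $K$. At the optimal $L$, one wrong support index lowers it only by order $\log n$. We show that the gain from fitting is nearly the same with and without the wrong index. For small $L$ the argument is a change of measure that needs no convexity.

Section II states the model and Section III collects tools. Section IV analyzes the error, and Section V gives the main theorems. Sections VI and VII discuss consequences and open problems. The proofs are in the Appendix.

### D. Notation

The columns of $A$ are $a_j$, and $A_J$ is the submatrix with columns in $J$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\langle M,M'\rangle=\operatorname{tr}(M^TM')$. We write $M\asymp I$ if the eigenvalues of $M$ lie between two positive constants.

## II. System Model and the Estimators

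### A. Sources and measurements

Fix $\sigma^2>0$ and $0<\gamma_{\min}\le\gamma_{\max}$. We call these the *model constants*. Let $2\le m\le n$, and let
$$\gamma^*\in\Theta_n:=(\{0\}\cup[\gamma_{\min},\gamma_{\max}])^n$$
be deterministic, with support $S$ and $K=|S|$. The entries of $A$ are i.i.d. $\mathcal N(0,1/m)$, the columns of $X$ are i.i.d. $\mathcal N(0,\operatorname{diag}\gamma^*)$, and the entries of $W$ are i.i.d. $\mathcal N(0,\sigma^2)$. The three matrices are independent.

### B. The likelihood problems

Put $R=YY^T/L$ and $\Sigma_\gamma=\sigma^2I+A\operatorname{diag}(\gamma)A^T$. Up to a constant, the log-likelihood is
$$\mathcal L(\gamma)=-\tfrac L2F(\Sigma_\gamma),\qquad F(\Sigma)=\log\det\Sigma+\operatorname{tr}(\Sigma^{-1}R).$$
*M-SBL* maximizes $\mathcal L$ over $\mathbb R_+^n$, *capped M-SBL* over $[0,\gamma_{\max}]^n$, and *cM-SBL* over $\Theta_n$. A *stationary point* of M-SBL is a $\gamma\ge0$ with $\nabla\mathcal L(\gamma)^T(\gamma'-\gamma)\le0$ for all $\gamma'\ge0$.

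Write $P_\gamma=\Sigma_\gamma^{-1}$, and let $\Sigma_*,P_*$ be the values at $\gamma^*$. We also use
$$\delta=\gamma-\gamma^*,\quad \Delta=\Sigma_\gamma-\Sigma_*,\quad D=P_*-P_\gamma,\quad Q_\gamma=(\Sigma_*+\Sigma_\gamma)^{-1},\quad E=R-\Sigma_* .$$

### C. Normalization and conventions

Set
$$k=K+m,\qquad t=m/k,\qquad \mu=Lt^2,\qquad \tau=\sqrt{(\log n)/L}.$$
Rescale $Y$ so that $\sigma^2+\|\gamma^*\|_1/m=1$. Then $\sigma^2$, $\gamma_{\min}$ and $\gamma_{\max}$ are all $\Theta(t)$.

Theorems 1 and 2 assert the existence of a constant $C$. If none worked, there would be a sequence of counterexamples with $C\to\infty$, along which
$$\log n=o(mt),\qquad \log n=o(\mu).\tag{2}$$
It therefore suffices to argue along such a sequence, and we may pass to subsequences. We assume (2) everywhere except in Theorem 3. Note that $mt=kt^2$ and $\tau=o(t)$.

"With high probability" (whp) means with probability $1-O(n^{-\alpha})$, for any prescribed fixed $\alpha$. The symbols $O$, $o$ and $c>0$ denote deterministic bounds. They may depend on $\alpha$ and the model constants, but are uniform over indices and over $\gamma$.

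## III. Preliminaries

### A. Known estimates

We use four standard facts. See [12] for background on the first two.

**(F1)** Let $g$ be standard Gaussian and $M$ symmetric. Then $|g^TMg-\operatorname{tr}M|\le2\|M\|_F\sqrt x+2\|M\|x$ except with probability $2e^{-x}$. If $\|M\|\le1/4$, then $\mathbb Ee^{g^TMg-\operatorname{tr}M}\le e^{2\|M\|_F^2}$.

**(F2)** The distance from $g$ to a set of Gaussian measure at least $1/2$ exceeds $x$ with probability at most $e^{-x^2/2}$. If $Z$ is an $N\times N'$ standard Gaussian matrix, then $\mathbb E\|ZM\|\le\sqrt N\|M\|+\|M\|_F$. If $N\ge N'$, its singular values lie within $\sqrt{N'}+x$ of $\sqrt N$ except with probability $2e^{-x^2/2}$.

**(F3)** Let $Z_r$ be independent positive semidefinite $N\times N$ matrices, and let $v=\|\sum\mathbb EZ_r^2\|$. Then
$$\mathbb P\Big(\lambda_{\min}\big(\textstyle\sum Z_r\big)\le\lambda_{\min}\big(\sum\mathbb EZ_r\big)-x\Big)\le Ne^{-x^2/(2v)}.$$
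This follows from Tropp's master bound [13] and $e^{-\theta Z}\preceq I-\theta Z+\theta^2Z^2/2$.

**(F4)** [14] Let $v_1,\dots,v_n\in\mathbb R^N$ be independent, with one-dimensional marginals of $\psi_1$-norm at most $\psi$. Let $r\le\min(n,N)$ and $0<\theta<1$. The order-$r$ restricted isometry constant of $N^{-1/2}[v_1\cdots v_n]$ is at most $\theta+C_\psi\sqrt{r/N}\log(enN)$, except with probability
$$Ce^{-c\sqrt r}+2\,\mathbb P\big(\max_j\big|\|v_j\|^2/N-1\big|\ge\theta\big).$$

### B. The sensing matrix

**Proposition 1.** *Fix $B>0$. The following hold whp.*

*(a) For all $j$ and $J$, $\|a_j\|^2=1+O(\sqrt{(\log n)/m})$ and $\|A_J\|^2=O(1+|J|(\log n)/m)$. Also $\|A_S\|^2=O(1/t)$.*

*(b) There is an absolute $c_0>0$ such that $\Sigma_\gamma\succeq cI$ whenever $\gamma\ge0$ and $\gamma_j\ge\gamma_{\min}/4$ for all but $c_0k$ indices $j\in S$. In particular $\Sigma_*\asymp I$.*

*(c) Let $\gamma,\gamma'\in[0,Bt]^n$, with $\|\gamma\|_1\le Bm$ and $\operatorname{supp}\gamma'\subseteq S$. If $N=|\operatorname{supp}\gamma\setminus S|\le Bm\sqrt{k/\log n}$, then*
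$$\|Q_\gamma-Q_{\gamma'}\|_F\ge c\|\gamma-\gamma'\|_2-O\big(\sqrt{tN(\log n)/m}\big).$$

*(d) If $\gamma\in[0,\gamma_{\max}]^n$ and $\log\det\Sigma_\gamma\le Bm$, then $\|\gamma\|_1=O(m)$.*

*Proof:* See Appendix A.

By (2), part (c) covers all $N=O(k)$, and its error term is $o(t\sqrt N)$. By (b) and (F2), whp $\|Y\|^2=O(m+L)$, and $\|E\|=O(\sqrt{m/L})$ if $L\ge m$.

### C. Rounding the hyperparameters

The next result replaces the Lipschitz nets of [1]. Covering by random rounding goes back to Maurey. The unbiasedness of determinant-weighted inverses is the identity behind the determinantal averaging of Dereziński and Mahoney [15].

**Proposition 2.** *Let $\gamma'\ge0$ have independent, finitely valued coordinates and mean $\gamma$. Put $s_j=a_j^TP_\gamma a_j$ and $V=\sum_j\operatorname{Var}(\gamma'_j)s_j^2$. Reweighting the law of $\gamma'$ by $\det\Sigma_{\gamma'}/\det\Sigma_\gamma$ gives a probability law. Its expectation $\mathbb E'$ satisfies*
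$$\mathbb E'P_{\gamma'}=P_\gamma,\qquad \mathbb E'\gamma'_j=\gamma_j+\operatorname{Var}(\gamma_j')s_j,\qquad \mathbb E'\mathcal L(\gamma')\ge\mathcal L(\gamma)-LV/2,$$
*and $\mathbb E'\|Q_{\gamma'}-Q_\gamma\|_F^2\le2\|P_*\|^2V$. If always $\|P_{\gamma'}\|\le b$, then $\mathbb E'\|P_{\gamma'}-P_\gamma\|_F^2\le2b^2V$.*

*Proof:* See Appendix B.

We also use the elementary bounds $\gamma_js_j\le1$ and $\sum_j\gamma_js_j\le m$.

### D. The likelihood in one coordinate

Let $p_{\Sigma,u}$ be the density of $L$ independent $\mathcal N(0,\Sigma+uaa^T)$ vectors. Put $s=a^T\Sigma^{-1}a$, $q=a^T\Sigma^{-1}R\Sigma^{-1}a$ and $\theta=(q-s)/s^2$. As in [16], the Sherman–Morrison formula gives
$$\log\frac{p_{\Sigma,u}}{p_{\Sigma,0}}=\phi_u(s,q):=\frac L2\Big[\frac{uq}{1+us}-\log(1+us)\Big],\qquad \partial_u\phi_u=\frac{Ls^2(\theta-u)}{2(1+us)^2}.\tag{3}$$

Fix $\Sigma_0\asymp I$, and let $s_0,q_0$ be the corresponding values. Under the law $\mathbb P_u$, let $a\sim\mathcal N(0,I/m)$ and let $Y$ have density $p_{\Sigma_0,u}$ given $a$. We take $u,u_*=O(t)$. Negative values occur only when $t\to0$, on the event $\|a\|\le2$.

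Under $\mathbb P_{u_*}$ we have $q_0=s_0(1+u_*s_0)\chi$, where $L\chi$ is chi-square with $L$ degrees of freedom. Whp $s_0=\Theta(1)$ and $\chi=1+O(\tau)$. With $\varrho=(1+u_*s_0)/(1+us_0)$,
$$\Lambda(u):=\log\frac{p_{\Sigma_0,u}}{p_{\Sigma_0,u_*}}=\frac L2[\log\varrho+(1-\varrho)\chi]=-\Theta\big(L(u-u_*)^2\big)+O(L\tau|u-u_*|).\tag{4}$$
Hence, for every event $\mathcal B$,
$$\mathbb P_{u_*}(\mathcal B)\le e^{O(L(u-u_*)^2+\log n)}\,\mathbb P_u(\mathcal B)+O(n^{-\alpha}).\tag{5}$$

## IV. Analysis of the Support Error

### A. Localization

We first show that any vector at least as likely as $\gamma^*$ is accurate on average.

**Proposition 3.** *Whp, every $\gamma\in[0,\gamma_{\max}]^n$ with $\mathcal L(\gamma)\ge\mathcal L(\gamma^*)$ satisfies*
$$\|\gamma\|_1=O(m),\qquad \|\delta_S\|_2^2=o(mt),\qquad \|D\|_F^2=o(mt).\tag{6}$$
*If also $\gamma\in\Theta_n$, then $\|\delta\|_2^2+\|\Delta\|_F^2=O(k/L)$ and $\|\Delta\|=O(t)+o(1)$.*

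*Proof:* See Appendix C.

**Proposition 4.** *Let $L=o(k)$. Let $\mathcal N\subseteq[0,\gamma_{\max}]^n$ depend on $A$ only and satisfy (6) uniformly. Assume either that $t\to0$, or that $\mathcal N\subseteq\Theta_n$ and $\|\delta\|_2^2=O(k/L)$ on $\mathcal N$. Then whp, uniformly on $\mathcal N$, we have $\|D\|=O(1)$ and, with $\Sigma_0=\Sigma_*$,*
$$\|Y\|^2=O(k),\quad\|DY\|_F^2=o(k\mu),\quad\|DY\|^2=o(k),\quad\operatorname{tr}\big(\Sigma_0^{-1}(R-\Sigma_0)D\big)=o(mt).\tag{7}$$

*Proof:* See Appendix D.

### B. Few measurement vectors

The following proposition is the central step. It compares the gain from fitting all the other variances at two values $u,u_*$ of one variance.

**Proposition 5.** *Let $L=o(k)$. Let $\Sigma_0\asymp I$ and a compact set $\mathcal M$ of positive definite matrices be deterministic. For $\Sigma\in\mathcal M$ put*
$$D=\Sigma_0^{-1}-\Sigma^{-1},\qquad\lambda(\Sigma)=\operatorname{tr}D/m,\qquad r_{\Sigma,u}=p_{\Sigma,u}/p_{\Sigma_0,u},$$
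*and assume $\|D\|=O(1)$ and $\|D\|_F^2=o(mt)$. Let $\mathcal G$ be a deterministic set of matrices $Y$ satisfying (7) uniformly on $\mathcal M$. Let $u,u_*\ge0$ be $O(t)$. Under $\mathbb P_{u_*}$, whp either $Y\notin\mathcal G$ or*
$$\max_{\Sigma\in\mathcal M}\Big[\log r_{\Sigma,u}(Y)+\tfrac L2(u-u_*)\lambda(\Sigma)\Big]\le\max_{\Sigma\in\mathcal M}\log r_{\Sigma,u_*}(Y)+o(\mu).$$

*Proof:* See Appendix E.

The trace term acts in the same direction on every coordinate. A sign argument shows that it is negligible at a maximizer.

**Proposition 6.** *Let $L=o(k)$. Whp every cM-SBL solution satisfies $\|\delta\|_\infty=o(t)$. If $t\to0$, so does every capped M-SBL solution.*

*Proof:* See Appendix F.

### C. Many measurement vectors

Suppose $t\to0$ and $L\ge ck$, so that whp $\|E\|=o(1)$. The gradient of $F$ is $G(\Sigma)=P(\Sigma-R)P$, where $P=\Sigma^{-1}$. Wherever $\|\Sigma-\Sigma_*\|=o(1)$, its Hessian satisfies
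$$F''(\Sigma)[H,H]=2\operatorname{tr}(PHPHPR)-\operatorname{tr}(PHPH)=\Theta(\|H\|_F^2).\tag{8}$$
This permits a leave-one-out argument in the spirit of [17].

Let $\mathcal I\ni\gamma^*$ be a product of closed subintervals of $[0,\gamma_{\max}]$. Let $\gamma$ maximize $\mathcal L$ over $\mathcal I$, and put $G=G(\Sigma_\gamma)$. Fix $i$, and put $a=a_i$ and $\Sigma_0=\Sigma_*-\gamma_i^*aa^T$. Choose deterministic $\nu,\epsilon,b$ with
$$\nu=O(t),\qquad|\nu|+\sqrt{m/L}=O(\epsilon),\qquad\epsilon\to0 .$$
Let $\mathcal C$ consist of the matrices $\sum_{j\ne i}(\gamma'_j-\gamma^*_j)a_ja_j^T$, $\gamma'\in\mathcal I$, with spectral norm at most $\epsilon$ and Frobenius norm at most $b$. Define
$$Y^\nu=(\Sigma_0-\nu aa^T)^{1/2}\Sigma_*^{-1/2}Y .$$
Let $\Delta^\nu$ minimize over $\mathcal C$ the function $F(\Sigma_0+\cdot)$ computed from $Y^\nu$, and let $G^\nu$ be the gradient there. Given the columns $a_j$, $j\ne i$, the pair $(a,Y^\nu)$ has law $\mathbb P_{-\nu}$, and $G^\nu$ is a function of $Y^\nu$ alone.

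**Proposition 7.** *Whp, if $\Delta-\delta_iaa^T\in\mathcal C$ and $\nu$ lies between $0$ and $\delta_i$, then $H=\Delta-\Delta^\nu-\nu aa^T$ satisfies*
$$c\big(\|H\|_F^2+\|G-G^\nu\|_F^2\big)\le O(t^2\epsilon^2)-(\delta_i-\nu)\,a^TG^\nu a.\tag{9}$$

*Proof:* See Appendix G.

## V. Exact Support Recovery: Sufficient and Necessary Conditions

**Theorem 1.** *For each $\alpha>0$ there is $C$, depending only on $\alpha$ and the model constants, with the following property. If*
$$m^2\ge C(K+m)\log n\qquad\text{and}\qquad L\ge C\Big(1+\frac Km\Big)^2\log n,$$
*then with probability at least $1-n^{-\alpha}$ every cM-SBL solution has support $S$.*

*Proof:* Passing to a subsequence, either $L=o(k)$ or $L\ge ck$. The first case is Proposition 6, since a wrong index has $|\delta_i|\ge\gamma_{\min}=\Theta(t)$. The second case is proved in Appendix H. ∎

The next theorem removes the lower constraint on the fitted variances, and then the upper one.

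**Theorem 2.** *For $\alpha>0$ and $0<\varepsilon<1/2$ there is $C$, depending only on $\alpha$, $\varepsilon$ and the model constants, such that each of the following holds with probability at least $1-n^{-\alpha}$.*

*(a) If $K\ge Cm$ and $C(K/m)^2\log n\le L\le K/C$, then every capped M-SBL solution $\hat\gamma$ satisfies*
$$\|\hat\gamma-\gamma^*\|_\infty\le\varepsilon\gamma_{\min},\qquad\text{and hence}\qquad\{j:\hat\gamma_j>\gamma_{\min}/2\}=S.\tag{10}$$

*(b) If*
$$Cm\log^2n\le K\le\frac{m^2}{C\log^2n}\qquad\text{and}\qquad L\ge C\max\Big\{\frac{K^2}{m^2}\log n,\ m\log^2n\Big\},$$
*then every stationary point $\hat\gamma$ of unconstrained M-SBL is a global maximizer and satisfies (10).*

*Proof:* Part (a) is Proposition 6. For part (b), see Appendix I. ∎

**Theorem 3.** *Let $1\le K\le n/2$, with $n$ sufficiently large. Let $S$ be a uniformly random $K$-set and $\gamma^*=\gamma_{\min}1_S$. Suppose that some decoder, which may know $K$ and the model constants, finds $S$ with probability at least $1/2$. Then, with $c,C>0$ depending only on the model constants:*

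*(a) $L\ge c(1+K/m)^2\log n$. This holds for every deterministic or random $A$ independent of $S$ with $\mathbb E\|A\|_F^2\le2n$.*

*(b) For Gaussian $A$,*
$$\log\frac nK\le C\,\frac{m^2}{K+m}\,\log\Big(2+\frac L{K+m}\Big).$$

*Proof:* See Appendix J.

## VI. Discussion

### A. The two Gaussian cases of Khanna and Murthy

Take $K$ large. For $m=\Theta(K\log n)$, the bound of [1] is at least of order $n\log K$, whereas Theorems 1 and 3 give $L=\Theta(\log n)$. For $m=\Theta(\sqrt K\log n)$, it is at least of order $n\sqrt K\log K$, whereas the correct order is $\log n+K/\log n$.

### B. The number of rows

Let $K\le n^{1-\varepsilon}$ and $L=O((1+K/m)^2\log n)$, and put $y=(K+m)(\log n)/m^2$. Theorem 3(b) gives $\varepsilon y\le C\log(2+O(y))$, so $y$ is bounded. Thus the condition on $m$ in Theorem 1 is necessary for the optimal rate.

### C. Iterative algorithms

Theorem 2(b) applies to any algorithm that reaches a stationary point, whatever its initialization. Cluster points of coordinate descent are stationary [10]. In the stated range of $K$, every $L\ge K$ is admissible. The theorem therefore proves a real Gaussian form of the conjecture of [8] in that range, with $\log n$ in place of $\log(en/K)$. It also answers the question of [1] about stationary points, with the support read off by thresholding.

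## VII. Conclusions

For one Gaussian sensing matrix with $m^2\ge C(K+m)\log n$, support recovery needs $\Theta((1+K/m)^2\log n)$ measurement vectors, and cM-SBL attains this order. Not knowing $K$ and the variances costs only a constant factor.

The following questions are not settled here.

(i) Our sufficient conditions concern Gaussian matrices, while the general theorem of [1] also allows deterministic ones. Which deterministic property gives the optimal rate?

(ii) Can the term $m\log^2n$ in Theorem 2(b), or the upper limit on $L$ in Theorem 2(a), be removed?

(iii) Our constants are not explicit. How do the optimal constants depend on the signal-to-noise ratio and on $\gamma_{\max}/\gamma_{\min}$?

## Appendix

### A. Proof of Proposition 1

**(a)** Apply (F2) and a union bound.

**(b)** If $K\le16m$, then $\sigma^2\ge c$ and there is nothing to prove. Otherwise, for small $c_0$, there are at most $e^{K/64}$ sets $T\subseteq S$ with $|S\setminus T|\le c_0k$. By (F2), each satisfies
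$$s_{\min}(\sqrt m\,A_T)\ge\sqrt{|T|}-\sqrt m-\sqrt K/4\ge\sqrt K/4$$
except with probability $2e^{-K/32}$. Hence whp $\Sigma_\gamma\succeq\gamma_{\min}K/(64m)\,I\succeq cI$.

**(c)** We first show that an $m\times N'$ matrix $U$ with i.i.d. $\mathcal N(0,1/m)$ entries, where $N'\le n$ and $(N'+m)\log n=o(m^2)$, whp satisfies
$$\|U\operatorname{diag}(h)U^T\|_F\ge c\|h\|_2\quad\text{for all }h.\tag{11}$$
Let $M$ be the Gram matrix of the columns of the top $\lceil m/2\rceil$ rows of $U$. Let $v_r^T$ be the remaining rows, and put $Z_r=\operatorname{diag}(v_r)M\operatorname{diag}(v_r)$. One off-diagonal block of $U\operatorname{diag}(h)U^T$ has squared norm $h^T(\sum Z_r)h$.

Whp $M_{jj}\in[1/3,1]$ and $\|M\|=O(1+N'/m)$. Given $M$, the matrices $\mathbb EZ_r$ and $\mathbb EZ_r^2$ are diagonal, with entries $M_{jj}/m$ and $((M^2)_{jj}+2M_{jj}^2)/m^2\le3\|M\|/m^2$. So (F3) applies with $v=O((m+N')/m^2)$ and proves (11). Since
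$$Q_\gamma-Q_{\gamma'}=Q_\gamma(\Sigma_{\gamma'}-\Sigma_\gamma)Q_{\gamma'},\tag{12}$$
this settles the case $N=0$.

For $N\ge1$, let $J=\operatorname{supp}\gamma\setminus S$. Round $\gamma_J$ up to a vector $w$ of multiples of $t/n$. There are $n^{O(N)}$ possible pairs $(J,w)$. For each pair, call an $m\times N$ matrix $U$ *regular* if $[A_S,U]$ satisfies (11) and $\|U\operatorname{diag}(w)^{1/2}\|\le C$.

By (11), Markov's inequality and (F2), whp $A_S$ is such that each of these sets of regular matrices has probability at least $1/2$. By (F2) and a union bound, whp every $A_J$ is within Frobenius distance $O(\sqrt{N(\log n)/m})$ of a regular matrix, for every $w$.

Replace $A_J$ by that matrix. Then $Q_\gamma,Q_{\gamma'}\succeq cI$, so (11) and (12) give $\|Q_\gamma-Q_{\gamma'}\|_F\ge c\|\gamma-\gamma'\|_2$. For $M'\succeq cI$, the map $Z\mapsto(M'+ZZ^T)^{-1}$ is $O(1)$-Lipschitz in Frobenius norm, as differentiation shows. So the replacement changes $Q_\gamma$ by $O(\sqrt{tN(\log n)/m})$, and it leaves $Q_{\gamma'}$ unchanged.

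**(d)** Let $N=\lceil B'k\rceil$ with $B'\ge16$, and suppose $\|\gamma\|_1\ge N\gamma_{\max}$. Then $\gamma$ dominates a convex combination of vectors $\gamma_{\max}1_J$ with $|J|=N$. As $\log\det$ is monotone and concave, it suffices to bound it from below at these vectors.

By (F2), whp every such $A_J$ is within Frobenius distance $O(\sqrt{N(\log n)/m})$ of a matrix with $s_{\min}\ge\frac12\sqrt{N/m}$. By Mirsky's inequality, all but $O(\log n)$ singular values of $A_J$ exceed $\frac14\sqrt{N/m}$. The corresponding covariance eigenvalues exceed $cB'$, and the others are at least $\sigma^2\ge ct$. Since $(\log n)/t=o(m)$, the log-determinant is at least $m\log(cB')-o(m)$. This exceeds $Bm$ for large $B'$. ∎

### B. Proof of Proposition 2

With $M=A^TP_\gamma A$, the weight is
$$\varpi=\sum_{J}\det(M_{JJ})\prod_{j\in J}(\gamma'_j-\gamma_j).$$
Independence gives $\mathbb E\varpi=1$ and the formula for $\mathbb E'\gamma'_j$. The adjugate of $\Sigma_{\gamma'}$ is also affine in each $\gamma_j'$, so its mean is the adjugate of $\Sigma_\gamma$. Thus $\mathbb E'P_{\gamma'}=P_\gamma$.

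By Hadamard's inequality, $\mathbb E\varpi^2\le\prod_j(1+\operatorname{Var}(\gamma'_j)s_j^2)\le e^V$. Jensen's inequality gives $\mathbb E'\log\varpi\le\log\mathbb E\varpi^2\le V$. This proves the bound on $\mathcal L$, and also
$$\mathbb E'\,2\,\mathrm{KL}\big(\mathcal N(0,\Sigma_\gamma)\,\|\,\mathcal N(0,\Sigma_{\gamma'})\big)=\mathbb E'\log\varpi\le V.$$
Twice this divergence is the Bregman divergence of $-\log\det$ between the precision matrices. It is at least $\|P_{\gamma'}-P_\gamma\|_F^2/(2b^2)$ when both have norm at most $b$. Adding independent $\mathcal N(0,\Sigma_*)$ noise cannot increase the divergence, which gives the bound for $Q$. ∎

### C. Proof of Proposition 3

Let $x_l$ be the eigenvalues of $P_*\Sigma_\gamma$. Put $z_l=(x_l-1)/(x_l+1)$ and $d(\gamma)=\|Q_\gamma-Q_{\gamma^*}\|_F$, so that $d(\gamma)^2=\Theta(\sum z_l^2)$. It follows that $\|D\|_F=O(d(\gamma))$ if $\Sigma_\gamma\succeq cI$, and $\|\Delta\|_F=O(d(\gamma))$ if $\|\Sigma_\gamma\|=O(1)$. As in [1], we use the Bhattacharyya identity
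$$\mathbb E\big[e^{(\mathcal L(\gamma)-\mathcal L(\gamma^*))/2}\,\big|\,A\big]=\prod_l(1-z_l^2)^{L/4}\le e^{-cLd(\gamma)^2}.\tag{13}$$

Suppose $\mathcal L(\gamma)\ge\mathcal L(\gamma^*)$. Whp $\log\det\Sigma_\gamma\le F(\Sigma_*)=O(m)$, so $\|\gamma\|_1=O(m)$ by Proposition 1(d).

Let $P_1$ be the spectral part of $P_\gamma$ on the eigenvalues above $2\|P_*\|$. Its rank is $O(d(\gamma)^2)$, because at least that many $x_l$ are below $1/2$. We have $s_j\le O(1)+a_j^TP_1a_j$, $a_j^TP_1a_j=O(1/t)$ and $\sum_j\gamma_ja_j^TP_1a_j\le\operatorname{rank}P_1$. Therefore
$$\textstyle\sum_j\gamma_js_j^2=O\big(m+d(\gamma)^2/t\big).\tag{14}$$

*Proof of (6).* Let $\eta=\sqrt{(\log n)/\min(L,k)}=o(t)$. At most $n^N$ points $\gamma'\in\eta\mathbb Z_+^n$ have $\|\gamma'\|_1=N\eta$. By (13) and a union bound, whp all lattice points satisfy
$$\mathcal L(\gamma')-\mathcal L(\gamma^*)\le-cLd(\gamma')^2+O\big((1+\|\gamma'\|_1/\eta)\log n\big).$$
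Round each $\gamma_j$ independently and without bias to an adjacent lattice value. Then $\operatorname{Var}(\gamma'_j)\le\eta\gamma_j$. Proposition 2 gives $\mathbb E'\|\gamma'\|_1=O(m)$, and (14) gives $V=O(m\eta)+o(d(\gamma)^2)$. Applying $\mathbb E'$ to the last display and using Proposition 2, we get
$$\mathbb E'd(\gamma')^2=O(V+m\eta),\qquad d(\gamma)^2\le2\,\mathbb E'd(\gamma')^2+O(V).$$
Both left sides are therefore $O(m\eta)=o(mt)$.

Some realization has $d(\gamma')^2=O(m\eta)$ and $\|\gamma'\|_1=O(m)$, and hence $O(m/\eta)$ nonzero entries. Proposition 1(c) gives
$$\|\gamma'-\gamma^*\|_2^2=O(m\eta+t(\log n)/\eta)=o(mt).$$
Since $K\eta^2=o(mt)$, we get $\|\delta_S\|_2^2=o(mt)=o(kt^2)$. Proposition 1(b) now gives $\Sigma_\gamma\succeq cI$, so $\|D\|_F^2=o(mt)$.

*The case $\gamma\in\Theta_n$.* In coordinate $j$, use the grid consisting of $0,\gamma_{\min},\gamma_{\max}$ and the points of $\gamma^*_j+L^{-1/2}\mathbb Z$ in $[\gamma_{\min},\gamma_{\max}]$. Grid vectors with $\|\gamma'\|_1=O(m)$ satisfy $d(\gamma')\ge c\|\gamma'-\gamma^*\|_2$, by Proposition 1(c). Summing over them,
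$$\sum e^{-cLd(\gamma')^2}\le O(1)^K\big(1+O(e^{-c'\mu})\big)^n=e^{O(k)}.$$
By (13) and Markov's inequality, whp they all satisfy $\mathcal L(\gamma')-\mathcal L(\gamma^*)\le-cLd(\gamma')^2+O(k)$.

Unbiased rounding to adjacent grid values preserves the support and has $\operatorname{Var}(\gamma'_j)=O(\gamma_j/(Lt))$. So $V=O(k/L)+o(d(\gamma)^2)$ by (14). Averaging as before gives $d(\gamma)^2=O(k/L)$, and Proposition 1(c) gives $\|\delta\|_2^2=O(k/L)$.

Finally, let $J=\{j:|\delta_j|>\epsilon t\}$. If $\epsilon\to0$ slowly enough, then
$$|J|=O(k/(\epsilon^2\mu))=o(k/\log n),\qquad\operatorname{supp}\delta\subseteq S\cup J.\tag{15}$$
Thus $\|\Delta\|\le\epsilon t\|A_S\|^2+\gamma_{\max}\|A_J\|^2=O(t)+o(1)$, and so $\|\Delta\|_F^2=O(k/L)$. ∎

### D. Proof of Proposition 4

Round $\gamma\in\mathcal N$ to the lattice $\tau\mathbb Z_+^n$ as in Appendix C. By Proposition 1(b), $P_\gamma$ and all the resulting $P_{\gamma'}$ have norm $O(1)$. Put $D'=P_*-P_{\gamma'}$. By (F1) and a union bound, whp all lattice points with this norm bound satisfy
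$$\|D'Y\|_F^2+L|\operatorname{tr}(P_*ED')|=O\big(L\|D'\|_F^2+(1+\|\gamma'\|_1/\tau)\log n\big).$$
The left side is convex in $D'$. Proposition 2 gives $\mathbb E'D'=D$, $\mathbb E'\|D'\|_F^2\le\|D\|_F^2+O(m\tau)$ and $\mathbb E'\|\gamma'\|_1=O(m)$. By Jensen's inequality, the left side at $D$ is $o(Lmt)=o(k\mu)$.

It remains to bound $\|DY\|$. If $t\to0$, then $\|DY\|^2=O(m+L)=o(k)$. Otherwise take $J$ as in (15). By (F2), whp every set $J$ satisfies $\|A_J^TP_*Y\|=O(\|A_J\|(\sqrt L+\sqrt{|J|\log n}))$. Since $D=P_\gamma\Delta P_*$,
$$\|DY\|=O\big(\epsilon t\|A_S\|^2\|Y\|+t\|A_J\|\,\|A_J^TP_*Y\|\big)=o(\sqrt k).\qquad∎$$

### E. Proof of Proposition 5

Put $P_0=\Sigma_0^{-1}$ and $P=\Sigma^{-1}$, and note that $|\lambda(\Sigma)|\le\|D\|_F/\sqrt m=o(1)$. Define
$$\Psi(Y)=\max_{\Sigma\in\mathcal M}\Big[\log r_{\Sigma,0}(Y)-\tfrac L2u_*\lambda(\Sigma)\Big].$$
We show that the maximum on the right of the claim is at least $\Psi-o(\mu)$, and that the left side is at most $\Psi+o(\mu)$. We may assume $Y\in\mathcal G$, $\|a\|\le2$ and $q_0=O(1)$.

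*Lower bound.* Let $\Sigma$ attain $\Psi(Y)$, and put $\lambda=\lambda(\Sigma)$. This matrix is a function of $Y$, so it is independent of $a$ under $\mathbb P_0$. We have $s-s_0=-a^TDa$ and $q-q_0=a^TMa$, where $M=-DRP-P_0RD$. By (7),
$$\operatorname{tr}M=-2\operatorname{tr}D-2\operatorname{tr}(P_0(R-\Sigma_0)D)+\|DY\|_F^2/L=-2m\lambda+o(mt),$$
$$\|M\|_F=o(k\sqrt\mu/L),\qquad\|M\|=o(k/L).$$
Apply (F1) with $x=C\mu$, using $k\mu/(Lm)=t$ and $\mu/m=o(t)$. Except with $\mathbb P_0$-probability $4e^{-C\mu}$,
$$s-s_0=-\lambda+o(t),\qquad q-q_0=-2\lambda+o(t).$$
For large fixed $C$, (5) shows that this holds whp under $\mathbb P_{u_*}$.

The partial derivatives of $\phi_{u_*}$ in $s$ and $q$ are $-\frac12Lu_*+O(\mu)$ and $\frac12Lu_*+O(\mu)$. Hence
$$\log r_{\Sigma,u_*}-\log r_{\Sigma,0}=\phi_{u_*}(s,q)-\phi_{u_*}(s_0,q_0)=-\tfrac L2u_*\lambda+o(\mu),$$
that is, $\log r_{\Sigma,u_*}=\Psi+o(\mu)$.

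*Upper bound.* The case $u=0$ is trivial. Under $\mathbb P_u$, write $Y=Y'+ax^T$, where $Y'\sim p_{\Sigma_0,0}$, $x\sim\mathcal N(0,uI_L)$ and $a$ are independent.

In the same model with $\Sigma$ in place of $\Sigma_0$, the posterior of $x$ given $(Y,a)$ is Gaussian with mean $uY^TPa/(1+us)$ and covariance at most $uI$. We have
$$\|Y^TPa\|\le\sqrt{Lq_0}+2\|DY\|=o(\sqrt k),\qquad Lu=o(m).$$
So there is a deterministic $x_0=o(\sqrt m)$ such that, for every $\Sigma$, at least half of this posterior lies in $\|x\|\le x_0$. For such $x$, the matrix $Y'=Y-ax^T$ lies in a deterministic set $\mathcal G'$ on which $\|DY'\|_F^2=o(k\mu)$ and $\|DY'\|^2=o(k)$, uniformly on $\mathcal M$.

Let $\mathbf 1$ be the indicator of $\{\|x\|\le x_0,\ Y'\in\mathcal G'\}$, and let $\varphi_u$ be the density of $x$. Then
$$p_{\Sigma,u}(Y)\le2\int\mathbf 1\;p_{\Sigma,0}(Y-ax^T)\,\varphi_u(x)\,dx .$$
Dividing by $p_{\Sigma_0,u}(Y)$ gives
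$$r_{\Sigma,u}(Y)\le2\,\mathbb E_u[\mathbf 1\,r_{\Sigma,0}(Y')\mid Y,a].\tag{16}$$

Let $\Sigma'$ maximize $\log r_{\Sigma,0}(Y')+\frac L2(u-u_*)\lambda(\Sigma)$, with associated $D'$ and $\lambda'$. It depends on $Y'$ only. Since $\log r_{\Sigma,0}(Y)$ equals $\frac12\langle D,YY^T\rangle$ plus a term free of $Y$, the maximum value is at most $\Psi(Y)+U$, where
$$U=-x^TY'^TD'a-\tfrac12\|x\|^2(a^TD'a-\lambda')-\tfrac12\lambda'(\|x\|^2-Lu)=:U_1+U_2+U_3 .$$
By (16), the left side of the claim is at most $\Psi(Y)+\log(2Z)$, where $Z=\mathbb E_u[\mathbf 1e^U\mid Y,a]$.

Fix $\omega\ge1$, condition on $Y'\in\mathcal G'$, and apply (F1) to each term.

- $U_1$ is a centered Gaussian quadratic form. Its squared spectral norm is $O(u\|D'Y'\|^2/m)=o(1)$, and its squared Frobenius norm is $O(u\|D'Y'\|_F^2/m)=o(\mu)$.
- The same two bounds hold for $U_3$, because $\lambda'=o(1)$.
- Given $x$ with $\|x\|\le x_0$, $U_2$ is a centered form in $a$ with spectral norm $o(1)$. Its squared Frobenius norm is at most $\|x\|^4\|D'\|_F^2/m^2=o(t)\|x\|^2$. Moreover $\mathbb Ee^{o(t)\|x\|^2}=e^{o(\mu)}$.

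Hölder's and Jensen's inequalities give $\mathbb E_uZ^\omega\le\mathbb E_u[\mathbf 1e^{\omega U}]\le e^{o(\mu)}$. Hence $\mathbb P_u(Z\ge e^{\epsilon\mu})\le e^{-(\omega\epsilon-o(1))\mu}$ for each fixed $\epsilon>0$. Taking $\omega$ large, (5) shows that $\log Z\le\epsilon\mu$ whp under $\mathbb P_{u_*}$. Letting $\epsilon\to0$ slowly completes the proof. ∎

### F. Proof of Proposition 6

Let $\hat\gamma$ be a solution, with associated $\delta$ and $D$, and put $\lambda=\operatorname{tr}D/m$. Fix $i$, and put $a=a_i$, $u_*=\gamma_i^*$ and $\Sigma_0=\Sigma_*-u_*aa^T$.

*Deleting one source.* Write $Y=Y^0+ax^T$, where $x^T$ is row $i$ of $X$. Consider the model without column $i$, whose data are $Y^0$. Let $\mathcal N$ consist of its feasible vectors that satisfy (6) and, for cM-SBL, $\|\delta\|_2^2=O(k/L)$. Let $\mathcal M$ be the set of their covariances. It is independent of $a$.

By Proposition 1(b), deleting coordinate $i$ changes $D$ by $O(t)$ in nuclear norm. So, with the bounds of Proposition 3 slightly enlarged, $\Sigma=\Sigma_{\hat\gamma}-\hat\gamma_iaa^T$ lies in $\mathcal M$, and $\lambda(\Sigma)=\lambda+O(t/m)$.

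Proposition 4 gives (7) for $Y^0$. Whp $\|ax^T\|_F^2=O(Lt)=o(m)$, and
$$\|YY^T-Y^0Y^{0T}\|_*/L=O(\sqrt{m/L}+t)=o(mt).$$
So (7) also holds for $Y$.

Let $\mathcal L_i(u)$ be the log-likelihood of $\hat\gamma$ with coordinate $i$ set to $u$. Every member of $\mathcal N$, completed by $u_*$, is feasible and hence no more likely than $\hat\gamma$. Proposition 5 and (4) give
$$\mathcal L_i(u)-\mathcal L(\hat\gamma)\le-cL(u-u_*)^2-\tfrac L2(u-u_*)\lambda+o(\mu).\tag{17}$$
By a union bound, this holds for all $i$ and all multiples $u$ of $1/L$ in $[0,3\gamma_{\max}]$. Since $\mathcal L_i'\ge-Ls/2$ and $s=O(1)$, rounding up extends it to all $u\in[0,2\gamma_{\max}]$.

*Removing the trace term.* Fix a small $\epsilon>0$. If $|\delta_i|\ge\epsilon t$, take $u=\hat\gamma_i$ in (17) to get
$$c|\delta_i|+\tfrac12\operatorname{sign}(\delta_i)\lambda\le o(t).\tag{18}$$

If $0<|\delta_i|<\epsilon t$, take $u=u_*+\operatorname{sign}(\delta_i)\epsilon t$. This is nonnegative, because $\delta_i<0$ forces $u_*\ge\gamma_{\min}$. Since $\mathcal L_i(\hat\gamma_i)\ge\mathcal L_i(u_*)$, the mode $\theta$ in (3) lies on the same side of $u_*$ as $\hat\gamma_i$. The derivative formula in (3) then gives $\mathcal L_i(u)-\mathcal L_i(\hat\gamma_i)\ge-O(L\epsilon^2t^2)$. With (17), this yields $\operatorname{sign}(\delta_i)\lambda\le O(\epsilon t)+o(t)$.

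If $\lambda>0$, then some $\delta_i>0$, since otherwise $D\preceq0$. Likewise, if $\lambda<0$, then some $\delta_i<0$. Thus $|\lambda|\le O(\epsilon t)+o(t)$, and (18) gives the same bound for $\|\delta\|_\infty$. Let $\epsilon\to0$ slowly. ∎

### G. Proof of Proposition 7

Let $T=\Sigma_*^{1/2}(\Sigma_0-\nu aa^T)^{-1/2}$ and $E^\nu=T^{-1}ET^{-T}$. The matrix square root is Lipschitz in Frobenius norm on $\{\Sigma\succeq cI\}$. So $\|T-I\|_F=O(t)$ and $\|E-E^\nu\|_F=O(t\epsilon)$.

The covariance $\Sigma^c=\Sigma_*+\Delta^\nu+\nu aa^T$ is feasible. With $P^c=(\Sigma^c)^{-1}$ and $P^\nu=(\Sigma_0+\Delta^\nu)^{-1}$,
$$G(\Sigma^c)=P^c(\Delta^\nu+\nu aa^T-E)P^c,\qquad G^\nu=P^\nu(\Delta^\nu+\nu aa^T-E^\nu)P^\nu .$$
The middle factors have spectral norm $O(\epsilon)$, and $\|P^c-P^\nu\|_F=O(t)$. Hence $\|G(\Sigma^c)-G^\nu\|_F=O(t\epsilon)$.

Optimality of $\gamma$ gives $\langle G,H\rangle\le0$. Optimality of $\Delta^\nu$ gives $\langle G^\nu,H\rangle\ge(\delta_i-\nu)a^TG^\nu a$. By (8),
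$$c\|H\|_F^2\le\langle G-G(\Sigma^c),H\rangle\le O(t\epsilon)\|H\|_F-(\delta_i-\nu)a^TG^\nu a .$$
Also by (8), $\|G-G^\nu\|_F=O(\|H\|_F+t\epsilon)$. These two bounds give (9). ∎

### H. Proof of Theorem 1 when $L\ge ck$

Proposition 3 now gives $\|\delta\|_2+\|\Delta\|_F=O(1)$ for every $\gamma\in\Theta_n$ at least as likely as $\gamma^*$. Let $\hat\gamma$ be a cM-SBL solution. We may assume that $t\ge c$ or that $t\to0$.

**Case $t\ge c$.** There are $O(1)$ false indices, so $J=S\cup\operatorname{supp}\hat\gamma$ has $\|A_J\|=O(1)$. Also $\|R\|=O(1)$. Fix $i$, and let $\Sigma$ and $\Sigma_0$ be $\Sigma_{\hat\gamma}$ and $\Sigma_*$ with source $i$ removed. Since $a_i$ is independent of $\Sigma_0^{-1}a_j$ for $j\ne i$, whp
$$\|(\Sigma_0^{-1}-\Sigma^{-1})a_i\|=O\Big(\|A_J\|\,\|\delta\|_2\max_{j\ne i}|a_j^T\Sigma_0^{-1}a_i|\Big)=O\big(\sqrt{(\log n)/m}\big)=o(1).$$
So $s=s_0+o(1)$ and $q=q_0+o(1)$. By (3) and (4), resetting $\hat\gamma_i$ to $\gamma^*_i$ increases $\mathcal L$ by at least $cL\delta_i^2-o(L)$. Hence $\delta_i=o(1)$ for every $i$, and the support is correct.

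**Case $t\to0$.** Let $\tilde\gamma$ maximize $\mathcal L$ over $\mathcal I=[\gamma_{\min},\gamma_{\max}]^S\times\{0\}^{S^c}$. Let $\delta,\Delta,P,G$ refer to $\tilde\gamma$, and put $\lambda=\operatorname{tr}G/m$. We claim that
$$\max_i|a_i^TGa_i|=o(t).\tag{19}$$

For each $i$, apply Proposition 7 with $\nu=0$, $b=O(1)$ and $\epsilon\to0$ slowly. Put $g_i=a_i^TG^0a_i$. Proposition 1(c) with $N=0$ and (12) give $|\delta_i|=O(\|H\|_F)$. So (9) yields
$$\|G-G^0\|_F\le o(t)+O(|g_i|),\qquad\text{and}\qquad\|G-G^0\|_F=o(t)\ \text{ if }\delta_ig_i\ge0.\tag{20}$$
The matrix $G^0$ is independent of $a_i$, with $\|G^0\|=o(1)$ and $\|G^0\|_F=O(1+m/\sqrt L)$. By (F1), $g_i=\operatorname{tr}G^0/m+o(t)$. Since $|\operatorname{tr}(G-G^0)|\le\sqrt m\|G-G^0\|_F$, we obtain
$$g_i=\lambda+o(t+|\lambda|).$$

Next, $\operatorname{tr}(PEP)=\operatorname{tr}(P_*EP_*)+O(\|\Delta\|_F\|E\|_F)=o(mt)$. Therefore
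$$m\lambda=\textstyle\sum_i\delta_i\|Pa_i\|^2+o(mt).$$
Suppose $|\lambda|\ge\epsilon_0t$ for a fixed $\epsilon_0>0$. Then some $\delta_i$ has the sign of $\lambda$, and so does $g_i$. By (20), $\delta_ia_i^TGa_i>0$. Moving $\tilde\gamma_i$ towards $\gamma_i^*$ would then decrease $F$, a contradiction. So $\lambda=o(t)$, and (20) proves (19).

Let $N=|S\,\triangle\operatorname{supp}\hat\gamma|$ and $\hat H=\Sigma_{\hat\gamma}-\Sigma_{\tilde\gamma}$. At a correctly classified index, optimality of $\tilde\gamma$ gives $(\hat\gamma_i-\tilde\gamma_i)a_i^TGa_i\ge0$. At each of the $N$ other indices, this product is at least $-o(t^2)$ by (19). Proposition 1(c) and (12) give $\|\hat H\|_F^2\ge cNt^2$. Both covariances lie in the region where (8) holds, so
$$0\ge F(\Sigma_{\hat\gamma})-F(\Sigma_{\tilde\gamma})\ge\langle G,\hat H\rangle+c\|\hat H\|_F^2\ge(c'-o(1))Nt^2 .$$
Hence $N=0$. ∎

### I. Proof of Theorem 2(b)

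Along our sequence, $k\log^2n=o(m^2)$ and $\xi:=\sqrt t+\sqrt{m/L}=o(1/\log n)$. By (F1) on a $1/4$-net of the sphere, whp $\|\Sigma_*-I\|=O(\sqrt t)$, and so $\|R-I\|=O(\xi)$. Proposition 1(a) also gives
$$\|\Sigma_\gamma\|=O(\log n)\quad\text{whenever }\|\gamma\|_\infty=O(1)\text{ and }\|\gamma\|_1=O(m),\tag{21}$$
because such a $\gamma$ is a constant times a convex combination of indicators of sets of size at most $m$.

Let $\hat\gamma$ be any maximizer over $[0,2\gamma_{\max}]^n$, with covariance $\hat\Sigma$. The propositions apply with $\gamma_{\max}$ doubled. We show that $\hat\Sigma$ is close to $I$, that the cap is inactive, and that no stationary point has a different covariance.

**Step 1: $\|\hat\Sigma-I\|=O(\xi)$.**

By (6), $\|I-\hat\Sigma^{-1}\|_F^2=O(mt)$. Apply $|x-1|\le2|1-1/x|+4x(1-1/x)^2$ to the eigenvalues of $\hat\Sigma$ and use (21). This gives $\operatorname{tr}\hat\Sigma/m=1+O(\sqrt t)$. With Proposition 1(a), $\hat\gamma$ therefore lies in a deterministic compact subset $\mathcal K$ of the box on which
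$$\|\delta_S\|_2^2=o(mt),\qquad\sigma^2+\|\gamma\|_1/m=1+O(\sqrt t).$$

Fix a unit vector $e$, and let the subscript $\perp$ denote compression to $e^\perp$. Put $g=A^Te$ and $\Gamma=\operatorname{diag}\gamma$. Block inversion gives
$$F(\Sigma_\gamma)=F_\perp(\gamma)+f(v,w),\qquad f(v,w)=\log v+(e-w)^TR(e-w)/v,$$
where
$$w=\Sigma_{\gamma,\perp}^{-1}A_\perp\Gamma g,\qquad v=1/(e^TP_\gamma e)=\sigma^2+g^T\Gamma g-w^T\Sigma_{\gamma,\perp}w .$$
Here $F_\perp$ is the objective for $(A_\perp,Y_\perp)$. Its minimizer $\tilde\gamma$ over $\mathcal K$ is independent of $g$. As $\hat\gamma$ minimizes the sum and $\tilde\gamma$ minimizes the first term, $f(\hat v,\hat w)\le f(\tilde v,\tilde w)$.

The quantity $\tilde w^T\Sigma_{\tilde\gamma,\perp}\tilde w$ is a quadratic form in $g$ of rank less than $m$ and norm $O(t)$. By (F1), except with probability $4e^{-3m}$, it is $O(t)$ and $\sigma^2+g^T\tilde\Gamma g=1+O(\sqrt t)$. With Proposition 1(b), this gives $\tilde v=1+O(\xi)$ and $\|\tilde w\|=O(\xi)$.

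Put $\varrho=e^TRe=1+O(\xi)$. For every $w\perp e$,
$$(e-w)^TR(e-w)=\varrho-2w^T(R-I)e+w^TRw\ge\varrho-O(\xi^2),$$
and at $\tilde w$ this expression is $\varrho+O(\xi^2)$. Hence
$$\log\hat v+(\varrho-O(\xi^2))/\hat v\le1+\log\varrho+O(\xi^2),$$
which forces $\hat v=1+O(\xi)$. A union bound over a $1/4$-net of size $9^m$ gives $\|\hat\Sigma^{-1}-I\|=O(\xi)$.

**Step 2: $\|\hat\gamma-\gamma^*\|_\infty=o(t)$.**

For $L=o(k)$ this is Proposition 6. So let $L\ge ck$, and let $\delta,\Delta,G$ refer to $\hat\gamma$.

*The mean square error.* Following [8], apply (F4) to the symmetric matrices $(ma_ja_j^T-I)/\sqrt2$. For each fixed $B$, whp
$$\Big\|\sum_jh_j(a_ja_j^T-I/m)\Big\|_F=(1+o(1))\|h\|_2\quad\text{for all }Bk\text{-sparse }h.\tag{22}$$
Split $\delta$ into blocks of size $Bk$ in decreasing order of magnitude. By Proposition 1(a), $|\sum\delta_j|\le|\operatorname{tr}\Delta|+O(\sqrt{(\log n)/m})\|\delta\|_1$. So (22) gives
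$$\|\delta\|_2\le C\|\Delta\|_F+C\|\delta\|_1/\sqrt{Bk}$$
with $C$ absolute. Since $\delta\ge0$ off $S$, we also have $\|\delta\|_1\le C(\sqrt K\|\delta\|_2+|\operatorname{tr}\Delta|)$. Taking $B$ large, we obtain $\|\delta\|_2+\|\delta\|_1/\sqrt k=O(\|\Delta\|_F)$.

Put $G_*=G(\Sigma_*)=-P_*EP_*$. By (F1), whp $\operatorname{tr}G_*/m$ and all $a_j^TG_*a_j$ are $O(\tau)$. Step 1 and (8) give $c\|\Delta\|_F^2\le-\langle G_*,\Delta\rangle=O(\tau\|\delta\|_1)$. Hence
$$\|\delta\|_2+\|\Delta\|_F+\|G-G_*\|_F=O(\sqrt k\,\tau).\tag{23}$$

*The trace of the gradient.* By (6), the set $S'=\{j\in S:0<\hat\gamma_j<2\gamma_{\max}\}$ has $(1-o(1))K$ elements. On it, $a_j^TGa_j=0$. Summing over $S'$ and using (22) and (23) gives
$$0=\frac{|S'|}m\operatorname{tr}(G-G_*)+O(K\tau).$$
So $\operatorname{tr}G/m=O(\tau)$.

*One coordinate.* Apply Proposition 7 with
$$b=C\sqrt k\,\tau,\qquad\epsilon=C\min(\sqrt t,\sqrt k\,\tau),\qquad\nu=\pm\omega(\tau+t\epsilon^2),$$
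where $C$ is large and $\omega\to\infty$ slowly. Then $\nu=o(t)$, $\nu=O(\epsilon)$, and $\Delta-\delta_iaa^T\in\mathcal C$. Moreover,
$$\epsilon L|\nu|/m=O\big(\omega(\sqrt k\,(\log n)/m+\sqrt t\log n)\big)=o(1),\qquad b\sqrt L/m=o(1).\tag{24}$$

Let $G_\circ$ be the gradient at $\Sigma_0$ for the data $Y^\nu$. Whp $a^TG_\circ a=\nu s_0^2+O(\tau)$ and $\operatorname{tr}G_\circ/m=o(|\nu|)$. The matrix $M=G^\nu-G_\circ$ is a function of $Y^\nu$. On the event $\|Y^\nu\|^2\le2L$, it has $\|M\|=O(\epsilon)$ and $\|M\|_F=O(b)$.

Apply (F1) to $a^TMa$ under $\mathbb P_0$, with $x$ a large multiple of $L\nu^2$. Transfer the estimate to $\mathbb P_{-\nu}$ by (5). In view of (24), whp
$$g:=a^TG^\nu a=\nu s_0^2+\operatorname{tr}G^\nu/m+o(|\nu|).$$

Take $\nu>0$ and suppose $\delta_i>\nu$. Put $g_-=\max(-g,0)$. By (9) and (23), $\|G-G^\nu\|_F^2=O(t^2\epsilon^2+\sqrt k\,\tau g_-)$. Therefore
$$|\operatorname{tr}G^\nu|/m\le O(\tau)+\|G-G^\nu\|_F/\sqrt m=O(\tau)+o(g_-).$$
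It follows that $g\ge c\nu$. Now (9) gives $\delta_i\le\nu+O(t^2\epsilon^2/\nu)=o(t)$. The negative choice of $\nu$ gives $\delta_i\ge-o(t)$ in the same way.

**Step 3: every stationary point has covariance $\hat\Sigma$.**

By Step 2 the cap is inactive, so $\hat\gamma$ is a stationary point of M-SBL. Let $\gamma$ be any stationary point, and put
$$\bar H=\hat\Sigma^{-1/2}\Sigma_\gamma\hat\Sigma^{-1/2}-I,\qquad\bar D=\bar H(I+\bar H)^{-1},\qquad\bar G=I-\hat\Sigma^{-1/2}R\hat\Sigma^{-1/2}.$$
Step 1 gives $\|\bar G\|=O(\xi)$. Stationarity of $\gamma$, tested against $\hat\gamma$, reads $\langle\bar G,\bar D\rangle+\langle I-\bar G,\bar D^2\rangle\le0$. Thus
$$\tfrac12\|\bar D\|_F^2\le-\langle\bar G,\bar D\rangle,\qquad\text{and so}\qquad\|\bar D\|_F^2=O(m\xi^2).\tag{25}$$

Let $\Pi$ project onto the eigenvectors of $\Sigma_\gamma$ with eigenvalue above $2$. Its rank $r$ is at most $9\|\bar D\|_F^2=o(m/\log n)$. Let $J=\{j:\|\Pi a_j\|^2\ge1/2\}$. By Proposition 1(a),
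$$|J|/2\le r\|A_J\|^2=O(r)+o(|J|),$$
so $|J|=O(\|\bar D\|_F^2)$.

For $j\notin J$ we have $s_j\ge1/5$. Hence $\gamma^\flat=\gamma1_{J^c}$ has $\|\gamma^\flat\|_\infty\le5$ and $\|\gamma^\flat\|_1\le5m$. Define $H^\flat$ as $\bar H$ was defined, with $\gamma^\flat$ in place of $\gamma$. By (21), its eigenvalues lie in $(-1,O(\log n)]$. Stationarity of $\hat\gamma$ gives $\langle\bar G,H^\flat\rangle\ge0$.

Let $\psi(x)=2x/(2+x)$. For $x>-1$,
$$|\psi(x)|\le2\min\Big(1,\frac{|x|}{1+x}\Big),\qquad0\le\psi(x)-\frac x{1+x}\le\Big(\frac x{1+x}\Big)^2,\qquad x-\psi(x)=\frac{2+x}4\,\psi(x)^2 .$$
By the resolvent identity, $\psi(\bar H)-\psi(H^\flat)$ has rank at most $|J|$, and its norm is at most $4$. In particular $\|\psi(H^\flat)\|_F^2=O(\|\bar D\|_F^2)$. Combining these facts,
$$\|\bar D-H^\flat\|_*\le\|\bar D-\psi(\bar H)\|_*+\|\psi(\bar H)-\psi(H^\flat)\|_*+\|\psi(H^\flat)-H^\flat\|_*=O(\log n)\|\bar D\|_F^2 .$$
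By (25),
$$\tfrac12\|\bar D\|_F^2\le\langle\bar G,H^\flat-\bar D\rangle\le O(\xi\log n)\|\bar D\|_F^2 .$$
Since $\xi\log n\to0$, we get $\bar D=0$, that is, $\Sigma_\gamma=\hat\Sigma$.

A global maximizer exists because $\mathcal L\to-\infty$ at infinity, and it is stationary. So all stationary points are global maximizers. Finally, $\{\gamma\ge0:\Sigma_\gamma=\hat\Sigma\}$ is convex, and Step 2 applies to each of its points in the box. It therefore cannot reach the cap, and all its points satisfy $\|\delta\|_\infty=o(t)$. ∎

### J. Proof of Theorem 3

We use a standard covering form of Fano's inequality. Consider $M$ equiprobable laws $\mathsf P_j$. Suppose that all but a fraction $\beta$ of them are within divergence $\kappa$ of one of $N$ reference laws. Let $\mathsf Q$ be the average of the references, so that these $j$ satisfy $\mathrm{KL}(\mathsf P_j\|\mathsf Q)\le\kappa+\log N$.

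At most $\sqrt M$ decision regions have $\mathsf Q$-measure above $M^{-1/2}$. Data processing applied to the other regions gives
$$\mathbb P(\text{success})\le\beta+M^{-1/2}+\frac{2(\kappa+\log2N)}{\log M}.$$
We apply this given $A$ and any revealed information, and then average. If $\mathbb E\beta\le1/4$ and $M$ is large, success probability $1/2$ forces
$$\kappa+\log N\ge c\log M.\tag{26}$$

**(a)** As in [5], we use supports that differ in one index. Choose $j\in S$ uniformly, and reveal $S\setminus\{j\}$, whose covariance is $\Sigma_0$. There remain $M=n-K+1$ hypotheses. Put $z_j=\gamma_{\min}a_j^T\Sigma_0^{-1}a_j$. The divergence from the single reference $p_{\Sigma_0,0}$ is
$$\tfrac L2\big(z_j-\log(1+z_j)\big)\le Lz_j^2/4 .$$
Since $z_j/(1+z_j)=\gamma_{\min}a_j^TP_*a_j$, its mean is at most $m/K$. If $K\ge8m$, it follows that $z_j\le8m/K$ with probability at least $3/4$. If $K<8m$, then $z_j\le\gamma_{\min}\|a_j\|^2/\sigma^2\le8\gamma_{\min}/\sigma^2$ with probability at least $3/4$. In both cases $\kappa=O(Lt^2)$, and (26) proves the claim.

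**(b)** For $\Sigma,\Sigma'\succeq cI$, the divergence between the corresponding $L$-sample laws is $O(L\|\Sigma-\Sigma'\|_F^2)$. Put $\epsilon=\sqrt{m/(k+L)}$, and let $C_0$ be a large constant.

If $K\le C_0m$, reveal $S\setminus\{j\}$ as in (a). With probability at least $3/4$, $\|a_j\|\le2$. An $\epsilon$-net of this ball gives $\log N=O(m\log(2+L/k))$ and $\kappa=O(L\epsilon^2)=O(m)$. Now apply (26).

If $K>C_0m$, then with probability at least $3/4$ we have $\|\Sigma_*-I\|\le C\sqrt t\le1/2$. An $\epsilon$-net of this ball of symmetric matrices, in spectral norm, gives $\log N=O(m^2\log(2+L/k))$ and $\kappa=O(Lm\epsilon^2)=O(m^2)$. Apply (26) with $\log M=\log\binom nK\ge K\log(n/K)$. ∎
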